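\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\D}{\mathcal D}
\newcommand{\bJ}{\mathbf J}
\newcommand{\be}{\mathbf e}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Comparison theorems on Sasakian manifolds]{A short proof of the Bishop and Laplacian comparison theorems on Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sub-Riemannian volume and Laplacian comparison theorems of Lee and Li, including the cases of equality. The Reeb flow makes any curve horizontal, and this reduces the estimates to an ordinary second variation.
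\end{abstract}


\maketitle

\section{Introduction}

In Riemannian geometry, the comparison theorems for the volume of balls and for the Laplacian of the distance follow quickly from the second variation formula. In this paper, we show that the same is true of their sub-Riemannian versions on Sasakian manifolds, which are due to Lee and Li \cite{LeLi}.

Let $M$ be a connected Sasakian manifold of dimension $2n+1$, with structure $(\bJ,\alpha_0,v_0)$, metric $\ip{\cdot,\cdot}$, and Riemannian volume $\eta$ (our conventions are in Section \ref{Sasakian}). The metric on $\D=\ker\alpha_0$ gives a sub-Riemannian distance, whose balls are written $B_x(R)$. As in \cite{LeLi}, the sub-Riemannian geodesic flow is assumed to be complete. The volume and the balls are written $\eta_0$, $B_0(R)$ for the Heisenberg group and $\eta_H$, $B_H(R)$ for the complex Hopf fibration of the same dimension (see Section \ref{Model}). We consider the following bounds on the Tanaka-Webster curvature $\Rm^*$:
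\begin{equation}\label{bounds}
\begin{split}
&\ip{\Rm^*(\bJ v,v)v,\bJ v}\geq k_1,\\
&\sum_{i=1}^{2n-2}\ip{\Rm^*(w_i,v)v,w_i}\geq (2n-2)k_2.
\end{split}
\end{equation}
They are required for all unit vectors $v$ in $\D$, with $w_1,\dots,w_{2n-2}$ an orthonormal basis of $\{v_0,v,\bJ v\}^\perp$. The three theorems below are those of \cite{LeLi}; dimension three had been studied in \cite{Hu,ChYa,AgLe}.

\begin{thm}\label{main1}
If \eqref{bounds} holds with $k_1=k_2=0$, then
\[
\eta(B_x(R))\leq\eta_0(B_0(R))
\]
for all $x$ and $R$. If the two volumes agree, then both bounds in \eqref{bounds} are equalities for all unit vectors $v$ in $\D$ at all points of $B_x(R)$.
\end{thm}

\begin{thm}\label{main2}
If \eqref{bounds} holds with $k_1=4$ and $k_2=1$, then
\[
\eta(B_x(R))\leq\eta_H(B_H(R))
\]
for all $x$ and $R$. If the two volumes agree, then both bounds in \eqref{bounds} are equalities for all unit vectors $v$ in $\D$ at all points of $B_x(R)$.
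\end{thm}

The third theorem concerns the sub-Laplacian $\Delta_H$, which is the trace over $\D$ of the Riemannian Hessian.

\begin{thm}\label{main3}
Let $d$ be the sub-Riemannian distance from a point $x_0$. If \eqref{bounds} holds with real constants $k_1$ and $k_2$, then
\[
\Delta_Hd\leq h\big(d,\,d\,v_0(d)\big)
\]
wherever $d$ is smooth. Here
\[
h(r,\lambda)=\frac{\sqrt{\fk_1}\,(\sin\sqrt{\fk_1}-\sqrt{\fk_1}\cos\sqrt{\fk_1})}{r\,(2-2\cos\sqrt{\fk_1}-\sqrt{\fk_1}\sin\sqrt{\fk_1})}+\frac{(2n-2)\sqrt{\fk_2}\cot\sqrt{\fk_2}}{r},
\]
with $\fk_1=\lambda^2+k_1r^2$ and $\fk_2=\frac14\lambda^2+k_2r^2$.
\end{thm}

The two terms of $h$ are meromorphic in $\fk_1$ and $\fk_2$. This defines them for $\fk_i\leq0$, and hyperbolic functions appear when $\fk_i<0$. The second term is absent if $n=1$. The statement printed in the arXiv version of \cite{LeLi} has $v_0(d)$ for $d\,v_0(d)$ and $2n-1$ for $2n-2$. These are misprints. The bound above is the one that the argument of \cite{LeLi} yields, and the printed one fails on the Heisenberg group (Remark \ref{sharp}).

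The proof in \cite{LeLi} constructs the canonical frame of \cite{ZeLi} for a curve in a Lagrangian Grassmannian, computes its curvature, and compares matrix Riccati equations. A second approach to the Laplacian estimate is due to Baudoin, Grong, Kuwada, and Thalmaier \cite{BGKT}; see also \cite{BGRV,BGNT}. It estimates the index forms of a family of Riemannian metrics $g_\varepsilon$, and so gives information for every $\varepsilon>0$. To reach the sub-Riemannian distance, it then needs a convergence theorem as $\varepsilon\to0$, such as the one proved in \cite{BGRV}.

We use no canonical frame, Riccati equation, or approximation. Let $\phi_a$ be the flow of $v_0$ and let $X^h$ be the component of a vector $X$ in $\D$. For a curve $c:[0,r]\to M$ starting at $x_0$, horizontal or not, we have
\begin{equation}\label{idea}
d\big(\phi_{-A}(c(r))\big)\leq\int_0^r|\dot c^{\,h}|\,dt,\qquad A=\int_c\alpha_0,
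\end{equation}
because sliding $c$ along the orbits of $v_0$ makes it horizontal. We differentiate \eqref{idea} twice and insert two scalar test functions. This gives Theorem \ref{main3}. An integration gives the volume bounds, and the same two functions settle the cases of equality.

Several ingredients are borrowed. The sliding in \eqref{idea} is the horizontal lift familiar from isoperimetric problems on circle bundles \cite{Mo}. Jacobi fields were studied with the Tanaka connection in \cite{Ru,ChYa,BaDr}, and \cite{BaDr} has a second variation formula along the geodesics of that connection. Our rotating frame appears in \cite{BGKT}, and our test fields correspond to the case $\varepsilon=0$ of those in \cite{BGKT,BGNT}. The models are treated by Hadamard's covering argument (compare \cite{ABB}), and the cases of equality end with \'E. Cartan's construction of a local isometry. From sub-Riemannian geometry we quote only the general facts in Theorem \ref{general}, which do not involve curvature.

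Here is the plan of the paper. Section \ref{Sasakian} fixes the conventions, and Section \ref{Jacobi} derives the Jacobi equation. Section \ref{second} contains the main estimate. The two models are discussed in Section \ref{Model}. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{volume}, and Theorem \ref{main3} in Section \ref{Laplace}. An appendix checks some standard formulas in our sign conventions.

\section{Sasakian manifolds and the Tanaka connection}\label{Sasakian}

In this section, we collect the few facts on Sasakian manifolds that we need. We refer to \cite{Bl} for background, but normalize as in \cite{LeLi}, so that $d\alpha_0(X,Y)=\ip{X,\bJ Y}$.

On a Sasakian manifold, $v_0$ is a unit vector field, $\alpha_0=\ip{v_0,\cdot}$, and $\bJ$ is a skew-symmetric tensor with $\bJ^2X=-X^h$. The Levi-Civita connection $\nabla$ satisfies
\begin{equation}\label{sas}
\nabla_Xv_0=-\tfrac12\bJ X,\qquad(\nabla_X\bJ)Y=\tfrac12\ip{X,Y}v_0-\tfrac12\alpha_0(Y)X.
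\end{equation}
In particular $v_0$ is a Killing field, so its flow $\phi_a$ preserves the metric and $\D$. The Tanaka connection is
\begin{equation}\label{tanaka}
\nabla^*_XY=\nabla_XY+\tfrac12\alpha_0(X)\bJ Y+\tfrac12\alpha_0(Y)\bJ X+\tfrac12\ip{X,\bJ Y}v_0,
\end{equation}
and $\Rm^*(X,Y)=[\nabla^*_X,\nabla^*_Y]-\nabla^*_{[X,Y]}$. Note that $\nabla^*_XX=\nabla_XX$ at any point where $X$ is horizontal, that is, lies in $\D$.

\begin{lem}\label{conn}
The metric, $v_0$, and $\bJ$ are parallel for $\nabla^*$, and the torsion of $\nabla^*$ is $(X,Y)\mapsto\ip{X,\bJ Y}v_0$. The tensor $\Rm^*$ has the symmetries of a Riemannian curvature tensor, and it vanishes when one of its arguments is $v_0$.
\end{lem}

This is well known, and it is verified in the appendix.

\section{Sub-Riemannian geodesics and Jacobi fields}\label{Jacobi}

In this section, we express the volume in polar coordinates about $x_0$ by a linear differential equation. Covariant derivatives along curves, written $D_t$ and $D_s$, are taken with $\nabla^*$.

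Let $\Sigma$ be the set of pairs $(u,z)$ with $u$ a unit vector in $\D_{x_0}$ and $z\in\Real$. Let $\gamma(t)=\psi(t,u,z)$ be the sub-Riemannian geodesic with initial covector $\ip{u+zv_0,\cdot}$. It is the horizontal curve with
\begin{equation}\label{geod}
D_t\dot\gamma=z\bJ\dot\gamma,\qquad\gamma(0)=x_0,\qquad\dot\gamma(0)=u,
\end{equation}
and its covector at time $t$ is $\ip{\dot\gamma+zv_0,\cdot}$ (see the appendix). The cut time $T(u,z)$ is the supremum of those $t$ for which $\gamma|_{[0,t]}$ is minimizing. Put $\Omega=\{(t,u,z):0<t<T(u,z)\}$.

Since $\D$ is a contact distribution, there are no nonconstant abnormal curves, and the completeness of the flow implies that of the distance \cite[Section 7]{St}. So the following general facts apply; see \cite[Chapters 3, 4, 8, and 11]{ABB}.

\begin{thm}\label{general}
Every point other than $x_0$ is of the form $\psi(t,u,z)$ with $0<t\leq T(u,z)$. The set $\Omega$ is open, and $\psi$ maps it diffeomorphically onto an open set of full measure. On that set $d$ is smooth, and its differential is the covector of the minimizing geodesic: $\nabla d=\dot\gamma+zv_0$.
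\end{thm}

Fix $(u,z)$. Let $c(s,t)$ be any smooth family of curves with $c(0,\cdot)=\gamma$, and put $X=(\partial_tc)^h$ and $Y=(\partial_sc)^h$. By Lemma \ref{conn}, we have $D_s\partial_tc-D_t\partial_sc=\ip{Y,\bJ X}v_0$. The two components of this identity are
\begin{equation}\label{commute}
D_sX=D_tY,\qquad\partial_s\alpha_0(\partial_tc)=\partial_t\alpha_0(\partial_sc)+\ip{Y,\bJ X}.
\end{equation}
Exchanging $D_s$ and $D_t$, we get at $s=0$
\begin{equation}\label{linear}
D_s(D_tX-z\bJ X)=D_t^2Y-z\bJ D_tY+\Rm^*(Y,\dot\gamma)\dot\gamma=:\LD Y.
\end{equation}

A rotating frame removes the first order term of $\LD$. Let $v_1=\bJ\dot\gamma$. Extend an orthonormal basis $v_2,\dots,v_{2n-1}$ of $\{v_0,u,\bJ u\}^\perp$ along $\gamma$ by $D_tv_i=\frac z2\bJ v_i$. The plane spanned by $\dot\gamma$ and $\bJ\dot\gamma$ is parallel and $\bJ$-invariant. Hence $\dot\gamma,v_1,\dots,v_{2n-1}$ is an orthonormal frame of $\D$, and the matrix of $\bJ$ in this frame is constant. Let $Q(t)$ be the symmetric matrix
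\[
Q=\big(\ip{\Rm^*(v_i,\dot\gamma)\dot\gamma,v_j}\big)_{i,j=1}^{2n-1}+\diag\big(z^2,\tfrac14z^2,\dots,\tfrac14z^2\big).
\]
For a curve $\xi(t)$ in $\Real^{2n-1}$, put
\[
\sigma(t)=\int_0^t\xi_1,\qquad Y_\xi=z\sigma\dot\gamma+\sum_{i\geq1}\xi_iv_i.
\]
Since $D_t\dot\gamma=zv_1$ and $D_tv_1=-z\dot\gamma$, we have
\begin{equation}\label{DY}
D_tY_\xi=(\dot\xi_1+z^2\sigma)v_1+\sum_{i\geq2}\big(\dot\xi_iv_i+\tfrac z2\xi_i\bJ v_i\big).
\end{equation}
Applying $D_t-z\bJ$, which annihilates $v_1$, we obtain
\begin{equation}\label{LY}
\LD Y_\xi=\sum_{i\geq1}(\ddot\xi+Q\xi)_i\,v_i.
\end{equation}
We write $\be_1,\dots,\be_{2n-1}$ for the standard basis of $\Real^{2n-1}$.

\begin{lem}\label{dpsi}
The derivative of $\psi(t,\cdot,\cdot)$ at $(u,z)$ in the direction $\big(\sum_{i\geq1}a_iv_i(0),\zeta\big)$ is
\[
\sum_{i\geq1}\xi_iv_i+\sigma\,(z\dot\gamma-v_0),
\]
where $\ddot\xi+Q\xi=\zeta\be_1$, $\xi(0)=0$, and $\dot\xi(0)=a$.
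\end{lem}

\begin{proof}
Take $c(s,t)=\psi(t,u(s),z+s\zeta)$ with $u'(0)=\sum a_iv_i(0)$, and let $\xi_i=\ip{Y,v_i}$ at $s=0$. These curves are horizontal and have unit speed. So \eqref{commute} gives $\partial_t\alpha_0(\partial_sc)=-\xi_1$ and $\ip{D_tY,\dot\gamma}=0$, and the latter means that $\partial_t\ip{Y,\dot\gamma}=z\xi_1$. As $\partial_sc$ vanishes at $t=0$, we get $\partial_sc=Y_\xi-\sigma v_0$. Next, $D_tX-z\bJ X=s\zeta\bJ X$, so $\LD Y_\xi=\zeta v_1$ by \eqref{linear}. Finally, $D_tY(0)=u'(0)$. Now use \eqref{DY} and \eqref{LY}.
\end{proof}

The vectors $\partial_t\psi=\dot\gamma$, $v_1,\dots,v_{2n-1}$, and $z\dot\gamma-v_0$ span a parallelepiped of volume one. So the Jacobian of $\psi$ with respect to $dt\,du\,dz$ and $\eta$ is
\[
\rho(t)=\big|\det\big((a,\zeta)\mapsto(\xi(t),\sigma(t))\big)\big|.
\]

We will compare $Q$ with the constant matrix
\[
\bar Q=\diag(K_1,K_2,\dots,K_2),\qquad K_1=z^2+k_1,\quad K_2=\tfrac14z^2+k_2.
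\]
For $j=1,2$, let $\fs_j$ solve $\ddot\fs_j+K_j\fs_j=0$ with $\fs_j(0)=0$ and $\dot\fs_j(0)=1$. Put
\[
\fa(t)=\int_0^t\fs_1,\qquad\fb(t)=\int_0^t\fa,\qquad\fm=\fa^2-\fs_1\fb,\qquad\bar\rho=\fm\,\fs_2^{2n-2}.
\]
With $\tau_j=t\sqrt{K_j}$, and by analytic continuation if $K_j\leq0$,
\begin{equation}\label{rhobar}
\bar\rho(t)=\frac{2-2\cos\tau_1-\tau_1\sin\tau_1}{K_1^2}\left(\frac{\sin\tau_2}{\sqrt{K_2}}\right)^{2n-2}.
\end{equation}
Note that $\bar\rho(t)\sim t^{2n+2}/12$ as $t\to0$. Let $\bar T(z)$ be the first positive zero of $\bar\rho$, or $\infty$ if there is none.

\begin{lem}\label{jac}
The ratio $\rho/\bar\rho$ tends to $1$ as $t\to0$. If $Q\equiv\bar Q$, then $\rho=|\bar\rho|$.
\end{lem}

\begin{proof}
We have $\xi=ta+\frac12t^2\zeta\be_1+O(t^3)$ and $\sigma=\frac12t^2a_1+\frac16t^3\zeta+O(t^4)$. Divide the rows of $\xi$ by $t$, the row of $\sigma$ by $t^2$, and the column of $\zeta$ by $t$. This shows that $\rho/t^{2n+2}\to|\frac16-\frac14|=\frac1{12}$.

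Let $Q\equiv\bar Q$. Since $\ddot\fa+K_1\fa=1$, we have $\xi_1=a_1\fs_1+\zeta\fa$ and $\sigma=a_1\fa+\zeta\fb$, while $\xi_i=a_i\fs_2$ for $i\geq2$. The determinant is $-\bar\rho$.
\end{proof}

\section{Second variation and cut time estimates}\label{second}

In this section, we prove the main estimate. Throughout, the geodesic $\gamma=\psi(\cdot,u,z)$ is minimizing on $[0,r]$, where $r>0$, and $d$ is smooth near $\gamma(r)$. By Theorem \ref{general} and continuity, for all $0<t\leq r$ the function $d$ is smooth near $\gamma(t)$ and $\nabla d=\dot\gamma+zv_0$ at $\gamma(t)$.

Call a smooth map $\xi:[0,r]\to\Real^{2n-1}$ \emph{admissible} if $\xi(0)=0$ and $\int_0^r\xi_1=0$.

\begin{lem}\label{index}
If $\xi$ is admissible and $v=\sum_{i\geq1}\xi_i(r)v_i(r)$, then
\[
\ip{\nabla_v\nabla d,v}\leq I(\xi):=\int_0^r\big(|\dot\xi|^2-\xi\cdot Q\xi\big)\,dt.
\]
\end{lem}

\begin{proof}
For small $s$, let $c(s,t)=\exp_{\gamma(t)}(sY_\xi(t))$, where $\exp$ is the Riemannian exponential map. Note that $c(s,0)=x_0$ and $Y_\xi(r)=v$. Put
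\[
a(s,t)=\int_0^t\alpha_0(\partial_tc),\qquad A(s)=a(s,r),\qquad E(s)=\frac12\int_0^r|X|^2dt.
\]
The curve $t\mapsto\phi_{-a(s,t)}(c(s,t))$ starts at $x_0$ and has velocity $(\phi_{-a})_*X$. So it is horizontal, with speed $|X|\leq\frac12(1+|X|^2)$. Therefore
\begin{equation}\label{key}
d\big(\phi_{-A(s)}(c(s,r))\big)\leq\frac r2+E(s),
\end{equation}
with equality at $s=0$. We have $A(0)=0$, and $A'(0)=\int_0^r\xi_1=0$ by \eqref{commute}. Since $v_0(d)=z$ at $\gamma(r)$, the left side of \eqref{key} is $d(c(s,r))-zA(s)+o(s^2)$. Comparing second derivatives, we get
\[
\ip{\nabla_v\nabla d,v}\leq(E+zA)''(0).
\]

By \eqref{commute} and an integration by parts,
\[
(E+zA)'(s)=\ip{\partial_sc,X+zv_0}\Big|_{t=r}-\int_0^r\ip{Y,D_tX-z\bJ X}dt.
\]
Both $D_s\partial_sc$ and $D_tX-z\bJ X$ vanish at $s=0$. So \eqref{commute}--\eqref{LY} and $\sigma(r)=0$ give
\[
\begin{split}
(E+zA)''(0)&=\ip{Y_\xi,D_tY_\xi}\Big|_{t=r}-\int_0^r\ip{Y_\xi,\LD Y_\xi}dt\\
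&=\xi(r)\cdot\dot\xi(r)-\int_0^r\xi\cdot(\ddot\xi+Q\xi)\,dt,
\end{split}
\]
which is $I(\xi)$.
\end{proof}

\begin{thm}\label{estimate}
If \eqref{bounds} holds, then $r<\bar T(z)$ and
\begin{equation}\label{lap}
\Delta_Hd(\gamma(r))\leq\frac{\dot{\bar\rho}(r)}{\bar\rho(r)}.
\end{equation}
In particular, $T(u,z)\leq\bar T(z)$.
\end{thm}

\begin{proof}
Suppose first that $r<\bar T(z)$. Let
\[
f(t)=\frac{\fa(r)\fa(t)-\fb(r)\fs_1(t)}{\fm(r)},\qquad g(t)=\frac{\fs_2(t)}{\fs_2(r)},
\]
where $g$ is omitted if $n=1$. Both functions equal $0$ at $t=0$ and $1$ at $t=r$. Moreover $\int_0^rf=0$, the function $\ddot f+K_1f$ is constant, and $\ddot g+K_2g=0$. Since $\dot\fm=\fa\fs_1-\fb\dot\fs_1$, integration by parts gives
\[
\int_0^r(\dot f^2-K_1f^2)=\dot f(r)=\frac{\dot\fm(r)}{\fm(r)},\qquad\int_0^r(\dot g^2-K_2g^2)=\frac{\dot\fs_2(r)}{\fs_2(r)}.
\]

The Hessian of $d$ vanishes on $(\dot\gamma,\dot\gamma)$, because $d(\gamma(t))=t$ and $\nabla_{\dot\gamma}\dot\gamma=z\bJ\dot\gamma$ is orthogonal to $\nabla d$. For the other directions, we apply Lemma \ref{index} to $f\be_1$ and to $g\be_i$, $i\geq2$. By \eqref{bounds}, we have $Q_{11}\geq K_1$ and $\sum_{i\geq2}Q_{ii}\geq(2n-2)K_2$. Hence
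\begin{equation}\label{chain}
\Delta_Hd(\gamma(r))\leq I(f\be_1)+\sum_{i\geq2}I(g\be_i)\leq\frac{\dot\fm(r)}{\fm(r)}+(2n-2)\frac{\dot\fs_2(r)}{\fs_2(r)},
\end{equation}
which is \eqref{lap}.

Now suppose that $\bar T(z)\leq r$. The function $\Delta_Hd(\gamma(t))$ is continuous on $(0,r]$. By the case just proved, it bounds $\frac d{dt}\log\bar\rho$ from below for $t<\bar T(z)$. This is impossible, since $\log\bar\rho\to-\infty$ at $\bar T(z)$. The last assertion holds because any $r<T(u,z)$ is allowed.
\end{proof}

\section{Model cases}\label{Model}

In this section, we show that the two models attain the bound on the cut time. We treat them together, with $k_1=4k$ and $k_2=k$.

For $k=0$, the model is the Heisenberg group. It consists of the points $(q,w)$ in $\Real\times\Complex^n$, with $\alpha_0=dq-\frac12\mathrm{Im}(\bar w\cdot dw)$ and $v_0=\partial_q$, and it fibers over $\Complex^n$. For $k=1$, the model is the complex Hopf fibration. It consists of the unit vectors $x=(q,w)$ in $\Complex\times\Complex^n$, with $\alpha_0=-\frac12\mathrm{Im}(\bar x\cdot dx)$ and $v_0=-2ix$, and it fibers over $\mathbb{CP}^n$. In both cases, the metric and $\bJ$ on $\D$ are lifted from the base, which has constant holomorphic sectional curvature $4k$. Both spaces are homogeneous, and we take $x_0=(k,0)$.

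\begin{thm}\label{models}
In both models, $Q\equiv\bar Q$ and $T(u,z)=\bar T(z)$ for all $(u,z)$.
\end{thm}

\begin{proof}
Let $Y$ be the horizontal lift of a vector field on the base. Then $\nabla^*_{v_0}Y=[v_0,Y]=0$, and $\nabla^*_XY=(\nabla_XY)^h$ for horizontal $X$. As the fibration is a Riemannian submersion, $\nabla^*$ on $\D$ is the pull-back of the Levi-Civita connection of the base. So $\Rm^*(v_i,\dot\gamma)\dot\gamma$ equals $4kv_1$ for $i=1$ and $kv_i$ for $i\geq2$. This says that $Q\equiv\bar Q$.

We use the coordinates $p=tu\in\Complex^n$ and $\lambda=tz$, and we put $\theta=(\frac14\lambda^2+k|p|^2)^{1/2}$. In \eqref{rhobar} we have $\tau_1=2\theta$ and $\tau_2=\theta$, and the first numerator is $4\sin\theta\,(\sin\theta-\theta\cos\theta)$. So the first zero of $\bar\rho$ is at $\theta=\pi$, and
\[
U:=\{0<t<\bar T(z)\}=\{p\neq0,\ \theta<\pi\}.
\]
Equation \eqref{geod} reads $\ddot w=iz\dot w$ if $k=0$, and $\ddot x+x=iz\dot x$ if $k=1$. Hence $\psi=(q,w)$ is given by
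\[
w=e^{i\lambda/2}\,\frac{\sin\theta}\theta\,p,\qquad
q=\begin{cases}
|p|^2\,\dfrac{\lambda-\sin\lambda}{2\lambda^2}&\text{if }k=0,\\[3mm]
e^{i\lambda/2}\Big(\cos\theta-\dfrac{i\lambda\sin\theta}{2\theta}\Big)&\text{if }k=1.
\end{cases}
\]

By Lemma \ref{jac}, $\psi$ is a local diffeomorphism from $U$ to the connected manifold $\{w\neq0\}$. This map is proper. Indeed, $w=0$ on the boundary of $U$ in $\Complex^n\times\Real$; the set $U$ is bounded if $k=1$; and if $k=0$, then on $U$ we have $|\lambda|<2\pi$ and $|q|+|w|^2\geq C|p|^2$ for some $C>0$. So the map is a covering. On $U$, the equation $q=0$ forces $\lambda=0$, and also $|p|=\pi/2$ if $k=1$. Thus a point $(0,w)$ with $|w|=1$ has just one preimage, and $\psi$ is injective on $U$.

By Theorems \ref{general} and \ref{estimate}, a point with $w\neq0$ is reached by a minimizing geodesic with $0<t\leq\bar T(z)$, and $t=\bar T(z)$ would give $w=0$. So the only preimage of this point in $U$ is minimizing. Hence $T=\bar T$.
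\end{proof}

\section{Volume growth estimates}\label{volume}

In this section, we integrate \eqref{lap} and deduce the two Bishop theorems. Let $\Omega_R=\Omega\cap\{t<R\}$.

\begin{thm}\label{growth}
If \eqref{bounds} holds, then $\rho\leq\bar\rho$ on $\Omega$ and
\[
\eta(B_{x_0}(R))=\int_{\Omega_R}\rho\ \leq\ V(R):=\int_\Sigma\int_0^{\min\{R,\bar T(z)\}}\bar\rho\;dt\,du\,dz.
\]
\end{thm}

\begin{proof}
Since $v_0$ is divergence free and $\nabla_{v_0}v_0=0$, the function $\Delta_Hd$ is the divergence of $(\nabla d)^h$. In the coordinates $(t,u,z)$ on $\psi(\Omega)$, this vector field is $\partial_t$ and the volume is $\rho\,dt\,du\,dz$. So
\begin{equation}\label{div}
\Delta_Hd=\partial_t\log\rho\quad\text{on }\Omega.
\end{equation}
By Theorem \ref{estimate}, $\rho/\bar\rho$ is non-increasing in $t$. By Lemma \ref{jac}, it is at most $1$. The rest follows from Theorem \ref{general} and $T\leq\bar T$.
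\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Take $x_0=x$. By Theorem \ref{models} and Lemma \ref{jac}, the ball of radius $R$ in the model has volume $V(R)$. So the inequalities follow from Theorem \ref{growth}.

Suppose that $\eta(B_x(R))=V(R)$. Then $\rho=\bar\rho$ on the open set $\Omega_R$. Fix $(r,u,z)$ in $\Omega_R$. By \eqref{div}, equality holds throughout \eqref{chain}. So it holds in Lemma \ref{index} when $\xi$ is any of $f\be_1,g\be_2,\dots,g\be_{2n-1}$. Such a $\xi$ therefore minimizes $I$ among the admissible maps with the same value at $r$. By the Euler-Lagrange equation, $\ddot\xi+Q\xi$ is a constant multiple of $\be_1$. The same is true of $\ddot\xi+\bar Q\xi$. Hence $(Q-\bar Q)\xi$ is constant, and it is zero because $\xi(0)=0$. The zeros of $f$ and $g$ are isolated, so $Q=\bar Q$ on $[0,r]$.

Identify $\D_x$ with $\Complex^n$ by a complex linear isometry. Let $\bar\psi$ be the map $\psi$ of the model, and let $\Phi=\bar\psi\circ\psi^{-1}$ on $\psi(\Omega_R)$. Along corresponding geodesics, use frames with the same initial values. Since $Q=\bar Q$, Lemma \ref{dpsi} gives the same $(\xi,\sigma)$ in both spaces. Since $\rho\neq0$, the value $(\xi(r),\sigma(r))$ is arbitrary. It follows that $\Phi_*$ sends the orthonormal frame $\dot\gamma,v_0,v_1,\dots,v_{2n-1}$ to the corresponding frame of the model. The matrix of $\bJ$ is the same in these two frames. So $\Phi$ preserves the metric, $v_0$, and $\bJ$, and hence $\Rm^*$.

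In the model, the bounds \eqref{bounds} are equalities for every $v$. The same is then true on $\psi(\Omega_R)$, and by density on $B_x(R)$.
\end{proof}

\section{Laplacian comparison theorem}\label{Laplace}

In this section, we read off Theorem \ref{main3} and check that it is sharp.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $d$ be smooth near $x\neq x_0$. Write $x=\psi(r,u,z)$ with $r=d(x)$. As noted in Section \ref{second}, $z=v_0(d)(x)$. For $\lambda=rz$ we have $\fk_j=r^2K_j$, so the logarithmic derivative of \eqref{rhobar} at $t=r$ is $h(r,rz)$. The claim is therefore \eqref{lap}.
\end{proof}

\begin{rem}\label{sharp}
By \eqref{div}, Lemma \ref{jac}, and Theorem \ref{models}, the bound in Theorem \ref{main3} is an equality on $\psi(\Omega)$ in both models. On the Heisenberg group, this set contains the points $\psi(r,u,z)$ with $r>0$ and $|rz|<2\pi$. If $r=1$ and $\pi<z<2\pi$, then $\cot\sqrt{\fk_2}<0$, so $2n-2$ cannot be replaced by $2n-1$. If $r=\frac12$ and $z$ increases to $2\pi$, then $\Delta_Hd$ stays bounded while $h(r,z)\to-\infty$. So $d\,v_0(d)$ cannot be replaced by $v_0(d)$.
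\end{rem}

\section{Appendix}

In this section, we verify the standard formulas used in Sections \ref{Sasakian} and \ref{Jacobi}.

\begin{proof}[Proof of Lemma \ref{conn}]
The endomorphism $\nabla^*_X-\nabla_X$ is skew-symmetric, so the metric is parallel. By \eqref{sas} and \eqref{tanaka}, we have $\nabla^*v_0=0$ and
\[
(\nabla^*_X\bJ)Y=(\nabla_X\bJ)Y+\tfrac12\ip{X,\bJ^2Y}v_0-\tfrac12\alpha_0(Y)\bJ^2X=0.
\]
Antisymmetrizing \eqref{tanaka} gives the torsion. It is parallel, takes values in $\Real v_0$, and vanishes when an argument is $v_0$. So the torsion terms in the first Bianchi identity are zero, and the usual symmetries of $\Rm^*$ follow. Together with $\Rm^*(X,Y)v_0=0$, they give the last assertion.
\end{proof}

\begin{proof}[Proof of \eqref{geod}]
Let $X_1,\dots,X_{2n}$ be a local orthonormal frame of $\D$. The geodesic flow has Hamiltonian $\frac12\sum p(X_i)^2$. Hamilton's equations say that, for every vector field $W$,
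\[
\dot\gamma=\sum_ip(X_i)X_i,\qquad\frac d{dt}\,p(W)=\sum_ip(X_i)\,p([X_i,W]).
\]
Substitute $[X_i,W]=\nabla^*_{X_i}W-\nabla^*_WX_i+\ip{\bJ X_i,W}v_0$. The middle term contributes nothing, since $\ip{\nabla^*_WX_i,X_j}$ is skew-symmetric in $i$ and $j$. Thus $D_tp=p(v_0)\ip{\bJ\dot\gamma,\cdot}$. Writing $p=\ip{\dot\gamma+zv_0,\cdot}$, we get $\dot z=0$ and $D_t\dot\gamma=z\bJ\dot\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari, U. Boscain: A comprehensive introduction to sub-Riemannian geometry. Cambridge Studies in Advanced Mathematics 181, Cambridge University Press, 2020.

\bibitem{AgLe} A. Agrachev, P.W.Y. Lee: Bishop and Laplacian comparison theorems on three dimensional contact subriemannian manifolds with symmetry. J. Geom. Anal. 25 (2015); arXiv:1105.2206.

\bibitem{BaDr} E. Barletta, S. Dragomir: Jacobi fields of the Tanaka-Webster connection on Sasakian manifolds. Kodai Math. J. 29 (2006); arXiv:math/0605393.

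\bibitem{BGKT} F. Baudoin, E. Grong, K. Kuwada, A. Thalmaier: Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations. Calc. Var. Partial Differential Equations 58 (2019); arXiv:1706.08489.

\bibitem{BGNT} F. Baudoin, E. Grong, R. Neel, A. Thalmaier: Variations of the sub-Riemannian distance on Sasakian manifolds with applications to coupling. arXiv:2212.07715.

\bibitem{BGRV} F. Baudoin, E. Grong, L. Rizzi, S. Vega-Molino: Comparison theorems on H-type sub-Riemannian manifolds. arXiv:1909.03532.

\bibitem{Bl} D.E. Blair: Riemannian geometry of contact and symplectic manifolds. Second edition, Progress in Mathematics 203, Birkh\"auser, 2010.

\bibitem{ChYa} S. Chanillo, P. Yang: Isoperimetric inequalities and volume comparison theorems on CR manifolds. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009), 279--307.

\bibitem{Hu} K. Hughen: The geometry of sub-Riemannian three-manifolds. Ph.D. thesis, Duke University, 1995.

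\bibitem{LeLi} P.W.Y. Lee, C. Li: Bishop and Laplacian comparison theorems on Sasakian manifolds. arXiv:1310.5322.

\bibitem{Mo} R. Montgomery: A tour of subriemannian geometries, their geodesics and applications. Mathematical Surveys and Monographs 91, American Mathematical Society, 2002.

\bibitem{Ru} M. Rumin: Formes diff\'erentielles sur les vari\'et\'es de contact. J. Differential Geom. 39 (1994), 281--330.

\bibitem{St} R.S. Strichartz: Sub-Riemannian geometry. J. Differential Geom. 24 (1986), 221--263; corrections, ibid. 30 (1989), 595--596.

\bibitem{ZeLi} I. Zelenko, C. Li: Differential geometry of curves in Lagrange Grassmannians with given Young diagram. Differential Geom. Appl. 27 (2009), 723--742.

\end{thebibliography}

\end{document}
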